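\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ps}{P_{\rm sep}}
\newcommand{\Pj}{P_{\rm joint}}
\newcommand{\ps}{p_{\rm sep}}
\newcommand{\pj}{p_{\rm joint}}

\begin{document}
\title{$X/Z$ Correlations Strictly Raise the Decoding Threshold of the Toric Code and of All Sparse CSS Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $X$ and $Z$ errors of a CSS code are usually decoded separately. Under depolarizing noise they are correlated, and simulations have long indicated that using the correlation raises the threshold. We prove that it does. For Kitaev's toric code we give a polynomial-time decoder with two steps: one half of the syndrome is turned into edge weights, and the other half is decoded optimally with those weights. Its threshold \emph{strictly} exceeds that of every separate decoder. We then show that the optimal joint threshold strictly exceeds the optimal separate threshold for every family of quantum LDPC CSS codes with a positive threshold, both with perfect measurements and under circuit-level noise. Without bounded check weights this is false. For the triangular toric code the gain of the two-step decoder is explicit, and is at least $4\%$ of the threshold.
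\end{abstract}

\section{Introduction}

Quantum error correction seeks to undo a random Pauli error from the outcomes of parity checks. In a CSS code the error is a pair of binary vectors $(X,Z)$, each seen by its own set of checks, and the standard decoder treats them as two unrelated problems. Dennis \emph{et al.} \cite{DKLP} related the best threshold of this approach on the toric code to the Nishimori point of the random-bond Ising model. Numerically that point lies at a flip rate of $10.9\%$ \cite{HPP}, which corresponds to a depolarizing rate of $16.4\%$.

A $Y$ error contributes to both $X$ and $Z$, so the two vectors are dependent. A joint decoder can use this, and Monte Carlo estimates put the joint threshold at $18.9\%$ \cite{Bombin}. However, more information need not move a threshold; Appendix \ref{app:shor} gives codes for which it does not. Moreover, just above the separate threshold of the toric code \emph{neither} half is decodable, so one cannot first solve one half and then use the answer. To our knowledge, it has not been proved that the joint threshold is larger, either for the toric code or for sparse codes in general.

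\noindent\textbf{Our Contributions.} We prove that a two-step reweighted decoder for the toric code runs in polynomial time and has a strictly higher threshold than all separate decoders, efficient or not (Theorem \ref{thm:main}). The key fact is that the checks of one type in a fixed-size block can be randomly processed into side information under which the other half is \emph{exactly} a problem with independent edge errors. More generally, we prove a strict gap between the optimal joint and separate thresholds for all CSS codes with bounded check weights and qubit degrees, and for their syndrome extraction circuits (Theorem \ref{thm:general}). These gaps are not quantified. On the triangular toric code we obtain a closed-form gain (Theorem \ref{thm:tri}).

Many decoders that use the correlation have been proposed and tested numerically. They include renormalization and tensor network methods \cite{DP,BSV}, correlated matching \cite{Fowler,DT}, belief-matching \cite{Higgott}, and recent reweighting schemes \cite{TBP,TP}. Reweighting one half by the other goes back to Fowler \cite{Fowler} and to Delfosse and Tillich \cite{DT}. The latter observed a higher threshold on the triangular toric code, and stated that random CSS codes reach the hashing bound when decoded this way. Tobias and Placke \cite{TP} characterize the weights that are optimal in Kullback--Leibler divergence. None of these works proves a threshold gap for a sparse code. Two of our tools are borrowed. Lemma \ref{lem:block} is a form of the tensorization and $\chi^2$ criterion for the ``less noisy'' order of channels \cite{KM,MP}; that known fluctuations in reliability help in this order was shown for binary channels in \cite{RP}. Section \ref{sec:general} adapts the differential inequality method of Aizenman and Grimmett \cite{AG} from percolation.

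Sections \ref{sec:def} and \ref{sec:model} fix the notation and the problem. Section \ref{sec:alg} describes the decoder and states its guarantee, which is proved in Sections \ref{sec:step1} and \ref{sec:step2}, one step at a time. Section \ref{sec:general} treats arbitrary sparse codes and circuits, and Section \ref{sec:tri} gives the explicit gain.

\section{Basic Definitions}
\label{sec:def}

Sets of edges or vertices are regarded as vectors over $\mathbb F_2$. For an edge set $z$, $\partial z$ is its set of odd-degree vertices, and $z$ is an \emph{even subgraph} if $\partial z=0$. On a finite $\mathbb F_2$-space, $*$ denotes convolution and $\delta_\gamma$ the point mass at $\gamma$.

Suppose an unknown $\Lambda$ and an observation $O$ have joint law $\mu$. Write $\mu(o)$ for the marginal and $m(o)=\mu(o,\cdot)/\mu(o)$ for the posterior. The optimal error probability is $P=1-\E\max m(O)$. We work with
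\[
F=\E\|m(O)\|^2=\sum_{o,\lambda}\frac{\mu(o,\lambda)^2}{\mu(o)},
\]
where $\|\cdot\|$ is the Euclidean norm. Since $(1-P)^2\le F\le 1-P$, any two such problems satisfy
\begin{equation}\label{eq:FP}
F'\ge F\quad\Longrightarrow\quad P'\le 2P .
\end{equation}
If $O'$ determines $O$ in the same problem, then $m(O)=\E[m'(O')\mid O]$, so
\begin{equation}\label{eq:refine}
F'-F=\E\|m'(O')-m(O)\|^2 .
\end{equation}

\section{Noise Model and Problem Description}
\label{sec:model}

Under depolarizing noise of rate $p$, each qubit is left alone with probability $\theta=1-4p/3$, and otherwise receives one of the four Pauli operators uniformly at random. Each of $X$ and $Z$ then has i.i.d.\ entries of mean $q=2p/3$. For a set $U$ of qubits,
\begin{equation}\label{eq:basic}
\E\big[(-1)^{U\cdot X}\mathbf 1\{Z=z\}\big]=\theta^{|U|}\,\Prob(Z\setminus U=z),
\end{equation}
because a randomized qubit in $U$ makes the sign uniform given $Z$.

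The $X$-type checks reveal a linear function $\sigma$ of $Z$, and the $Z$-type checks reveal a linear function $t$ of $X$. Let $\Lambda$ record the commutation of $Z$ with a fixed basis of logical $X$ operators, and define $\Lambda'$ from $X$ in the same way. A decoder succeeds if it finds $\Lambda$ and $\Lambda'$. It is \emph{separate} if it guesses $\Lambda$ from $\sigma$ alone and $\Lambda'$ from $t$ alone. Let $\Ps(p)$ and $\Pj(p)$ be the least failure probabilities of separate and of arbitrary decoders.

For a family of codes, a threshold is the supremum of the $p$ at which the failure probability tends to zero. This defines $\ps$ and $\pj$. By no-cloning, both are at most $1/4$ \cite{Bruss}, and for the toric code $\ps>0$ \cite{DKLP}. Our goal is to show that $\pj>\ps$, if possible by an efficient decoder.

We draw the $L\times L$ toric code, with $n=2L^2$ qubits, as follows. The vertices ($X$-type checks) are the points $(i,j)\in\mathbb Z^2$ with $i+j$ odd, modulo $(L,L)$ and $(L,-L)$. The edges (qubits) join $(i,j)$ to $(i\pm1,j\pm1)$. The faces ($Z$-type checks) are centered at the points with $i+j$ even. Thus $\sigma=\partial Z$. We take $L$ to be a multiple of $24$.

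\section{Two-Step Reweighted Decoding Algorithm}
\label{sec:alg}

Let $B$ be the set of edges inside the square $[0,24]^2$. Its translates by $24\mathbb Z^2$, called \emph{blocks}, partition the edges. The vertices on the sides of the square are \emph{terminals}. The edges of $B$ that touch a terminal form a cycle $R$, and the remaining edges form a connected graph $H$. All four edges at a non-terminal vertex lie in $B$. The block is \emph{quiet} if $\sigma$ vanishes at all these vertices. Let $T$ be the part of $t$ on the faces inside the block.

Algorithm \ref{alg} uses a number $\eta>0$ and a finite table of probabilities $W(h\mid T)$, $h\in\{\pm1\}^H$. Both are constructed in Section \ref{sec:step1} and do not depend on $L$.

\begin{algorithm}[ht]
\caption{Two-step reweighted decoding of $\Lambda$}\label{alg}
\begin{algorithmic}[1]
\STATE In each quiet block, draw $h$ from $W(\cdot\mid T)$ and give each edge $e\in H$ the rate $q_e=q+\eta h_e$. Give every other edge the rate $q_e=q$.
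\STATE Output the most likely value of $\Lambda$ given $\sigma$, computed as if the edges flipped independently with rates $q_e$.
\end{algorithmic}
\end{algorithm}

The class $\Lambda'$ is found in the same way, after a shift by $(1,0)$ that exchanges vertices and faces.

The idea is that $T$ carries local information about $Z$ even when $X$ cannot be decoded. Conditioning on $T$ itself creates four-edge interactions, which the known exact algorithms do not handle. Step 1 discards just enough of $T$ to remove them.

\begin{thm}[Threshold of Algorithm \ref{alg}]\label{thm:main}
For every compact interval $I\subset(0,3/4)$ there is an $\epsilon>0$ with the following property. For all $L\in24\mathbb N$ and all $p,p^*\in I$ with $|p-p^*|\le\epsilon$, Algorithm \ref{alg} decodes the toric code at rate $p$ in $O(n^3)$ arithmetic operations, with failure probability at most $4\Ps(p^*)$. In particular, its threshold is strictly larger than $\ps$.
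\end{thm}

Section \ref{sec:step1} shows that the independence assumed in Step 2 loses nothing, given the draws of Step 1. Section \ref{sec:step2} shows that these draws are worth a fixed reduction in the noise rate.

\section{Exact Edge Weights, Step 1 of the Algorithm}
\label{sec:step1}

Every even subgraph of a block is a sum of its faces. So the error $Z_B$ affects $(\sigma,\Lambda)$ only through $\gamma=\partial Z_B$, and does so linearly. Let $\G$ be the group of even-sized sets of vertices of $B$, and $\G_0$ the subgroup of sets of terminals. The block is quiet exactly when $\gamma\in\G_0$. For $x\in\G_0$ put
\[
J_T(x)=\Prob(\partial Z_B=x,\ \text{the faces of $B$ show }T).
\]
Call the non-terminal vertices of $R$ \emph{ports}. With $y=q/(1-q)\in(0,1)$, define for each even-sized set $\xi$ of ports
\[
f_\xi(x)=\sum_{z\subseteq R:\ \partial z=x+\xi}y^{|z|},\qquad x\in\G_0 .
\]
Since $R$ is connected, $f_\xi>0$ on $\G_0$. The next lemma is proved in Appendix \ref{app:span}.

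\begin{lem}\label{lem:span}
There are coefficients $\alpha_\xi(T)$, continuous in $p\in(0,3/4)$, such that $f_\xi=\sum_T\alpha_\xi(T)J_T$ for every $\xi$.
\end{lem}

Let $\Prob_h$ be the law with independent flips at rates $q+\eta h_e$ on $H$ and $q$ on $R$. Consider the following \emph{ideal experiment} in a block: draw $h$ uniformly, draw $Z_B$ from $\Prob_h$, and reveal $h$ if the block is quiet. On $\G_0$, the joint law of $\gamma$ and $h$ is
\begin{equation}\label{eq:Kh}
K_h=2^{-|H|}(1-q)^{|R|}\sum_\xi\Prob_h(\partial Z_H=\xi)\,f_\xi .
\end{equation}

\begin{lem}\label{lem:sim}
There is an $\eta>0$ such that, for all $p\in I$, some table $W$ makes the joint law of $\gamma$ and the draw of Step 1 equal to that of the ideal experiment.
\end{lem}

\begin{proof}
Set
\[
W(h\mid T)=2^{-|H|}\Big(1+(1-q)^{|R|}\sum_\xi\big[\Prob_h(\partial Z_H=\xi)-\Prob(\partial Z_H=\xi)\big]\alpha_\xi(T)\Big).
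\]
The average of $\Prob_h$ over $h$ is the true law of $Z_B$. Hence $\sum_hW(h\mid T)=1$, and the two experiments agree when the block is not quiet. The bracket is $O(\eta)$ and the $\alpha_\xi$ are bounded on $I$. So for small $\eta$ we have $W\ge0$ and $0<q\pm\eta<1$ throughout $I$. Finally,
\[
\sum_TJ_T=(1-q)^{|R|}\sum_\xi\Prob(\partial Z_H=\xi)f_\xi ,
\]
so Lemma \ref{lem:span} and \eqref{eq:Kh} give $\sum_TW(h\mid T)J_T=K_h$.
\end{proof}

Distinct blocks are independent. Therefore $\Lambda$, $\sigma$ and the draws have the same joint law as in the ideal experiment, and Step 2 is the optimal decision given $\sigma$ and the draws.

\section{Threshold Improvement, Step 2 of the Algorithm}
\label{sec:step2}

We compare decoding problems one block at a time. Let $\pi$ be a probability vector on a finite $\mathbb F_2$-space $\G$, and let $u:\G\to\mathbb R$. For $K\ge0$ put
\[
Q(K)=\sum_{\gamma\in\G}\frac{(K*u)(\gamma)^2}{(K*\pi)(\gamma)},
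\]
with $0/0=0$.

\begin{lem}\label{lem:block}
Suppose that a block, independent of the rest, adds a linear function of $\gamma\in\G$ to $(\sigma,\Lambda)$ and reveals a symbol $h$, where $(\gamma,h)$ has law $K_h(\gamma)$. Let $K^*$ be a law on $\G$. Assume that
\begin{equation}\label{eq:crit}
\sum_hQ(K_h)\ge Q(K^*)
\end{equation}
for all $\pi$ and all $u$ that sum to zero and vanish where $\pi$ does. Then replacing the block by one with law $K^*$ that reveals nothing does not increase $F$.

If some coordinates of $\sigma$ depend on this block alone and vanish exactly when $\gamma\in\G_0$, it suffices to check $\pi$ supported on $\G_0$.
\end{lem}

\begin{proof}
Let $\mu^\circ$ be the law of the observation and of $\Lambda$ with the block removed. Let $(o_\gamma,\lambda_\gamma)$ be the effect of $\gamma$. For fixed $(o,\lambda)$ set $\pi(\gamma)=\mu^\circ(o+o_\gamma)$ and $u(\gamma)=\mu^\circ(o+o_\gamma,\lambda+\lambda_\gamma)$. Then
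\[
F=\frac1{|\G|}\sum_{o,\lambda}\sum_hQ(K_h),
\]
and likewise for $K^*$. Inequality \eqref{eq:crit} is homogeneous in $(\pi,u)$, so we may normalize $\pi$. Subtracting a multiple of $\pi$ from $u$ changes both sides equally, so we may assume $\sum u=0$. Under the last hypothesis $\pi$ lives on one coset of $\G_0$, and $Q$ is invariant under translating $\pi$ and $u$ together.
\end{proof}

Return to the toric code. Let $K^p$ be the law of $\partial Z_B$ at rate $p$. Its restriction to $\G\setminus\G_0$ is the kernel for the outcome ``not quiet''. For $\pi$ and $u$ supported on $\G_0$, put $\psi=(K^p*u)/(K^p*\pi)$ on $\G_0$. The left side of \eqref{eq:crit} exceeds $Q(K^p)$ by
\[
G=\sum_{\gamma\in\G_0}\ \sum_{h\in\{\pm1\}^H}\frac{\big((K_h*u)(\gamma)-\psi(\gamma)(K_h*\pi)(\gamma)\big)^2}{(K_h*\pi)(\gamma)} .
\]

\begin{lem}\label{lem:gain}
For every probability vector $\pi$ on $\G_0$ and every nonzero $u:\G_0\to\mathbb R$ with $\sum u=0$, we have $G>0$.
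\end{lem}

\begin{proof}
Suppose $G=0$. The product laws $\Prob_h$ span all measures on $\mathbb F_2^H$, and every $\xi$ is a boundary in $H$. By \eqref{eq:Kh}, the $K_h$ therefore span all the $f_\xi$, and
\begin{equation}\label{eq:zero}
f_\xi*u=\psi\cdot(f_\xi*\pi)\qquad\text{for every }\xi .
\end{equation}

Four edges of $R$, at the corners, join two terminals. Every other edge of $R$ joins a port to a terminal. Thus $f_\xi=A_\xi*\Gamma$, where $\Gamma$ is the convolution of $\delta_0+y\delta_{v+v'}$ over the corner edges $vv'$. The kernel $A_\xi$ is a convolution with one factor for each port. A port with neighboring terminals $v,v'$ contributes $y(\delta_v+\delta_{v'})$ if it is in $\xi$, and $\delta_0+y^2\delta_{v+v'}$ otherwise.

Let $\mathcal S\subset\G_0$ consist of the sets having even size on each side of the square. When $\xi$ is the set of all ports, $A_\xi$ is invariant under $\mathcal S$. By \eqref{eq:zero}, so is $\psi$. The kernel $A_0$ is supported on $\mathcal S$ and is invertible under convolution, since $y<1$. So \eqref{eq:zero} with $\xi=0$ gives $\Gamma*u=\psi\cdot(\Gamma*\pi)$.

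Now let $\xi$ consist of two ports on different sides. Then $A_\xi$ is supported on a coset $d+\mathcal S$, so $(f_\xi*u)(\gamma)=\psi(\gamma+d)(f_\xi*\pi)(\gamma)$. By \eqref{eq:zero}, $\psi(\gamma+d)=\psi(\gamma)$. These cosets generate $\G_0/\mathcal S$, so $\psi$ is constant. As $\Gamma$ is invertible, $u=\psi\pi$. Then $\sum u=0$ forces $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The kernels $K^p$ and $K_h$ are positive on $\G$ and $\G_0$ respectively, so all denominators above are bounded below for $p\in I$. By Lemma \ref{lem:gain} and compactness, there is a $c>0$ with $G\ge c\|u\|^2$ for all $p\in I$, all $\pi$ and all $u$ with $\sum u=0$. The same bound on denominators gives $|Q(K^p)-Q(K^{p^*})|\le C|p-p^*|\,\|u\|^2$. So \eqref{eq:crit} holds with $K^*=K^{p^*}$ when $|p-p^*|\le\epsilon:=c/C$.

Apply Lemma \ref{lem:block} to each block in turn. The value of $F$ for Algorithm \ref{alg} at rate $p$ is at least that of $\sigma$ alone at rate $p^*$. By \eqref{eq:FP}, $\Lambda$ is missed with probability at most $2\Ps(p^*)$. The same holds for $\Lambda'$. Taking $I$ to be a neighborhood of $\ps$ gives the threshold claim.

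For the running time we use the following known fact \cite{GLV}. On a bounded-degree graph with $n$ edges embedded in the torus, with any real weights $y_e$, the sum of $\prod_{e\in z}y_e$ over even subgraphs $z$ is a linear combination of four Pfaffians of order $O(n)$. Fix $z_0$ with $\partial z_0=\sigma$. Take $y_e=q_e/(1-q_e)$ off $z_0$, and its reciprocal on $z_0$. Negating the weights on the support of each of the four logical $X$ operators (the identity included) gives the Fourier transform of the posterior of $\Lambda$, up to normalization and a known shift. The planar version of this computation is in \cite{BSV}.
\end{proof}

\section{Generalization to All Sparse Codes and Circuits}
\label{sec:general}

We now drop the requirement of efficiency, and with it all geometry. Call a CSS code \emph{$w$-sparse} if each check has at most $w$ qubits and each qubit lies in between $1$ and $w$ checks of each type.

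A \emph{memory experiment} runs any number of rounds of a valid syndrome extraction circuit, followed by one noiseless round. Each round has depth at most $w$ and uses one ancilla per check, coupled to the qubits of that check by CNOTs. Each CNOT and each idle step is followed by depolarizing noise of rate $p$. Each preparation and measurement is flipped with probability $p$. Here $\sigma$ and $t$ are the \emph{detectors} of the two types, that is, the differences between consecutive outcomes of a check, and $\Lambda,\Lambda'$ refer to the final error on the data.

\begin{thm}[Strict gap for sparse codes]\label{thm:general}
For every $w$ and every compact interval $I\subset(0,1/2)$ there is an $\epsilon>0$ such that
\[
\Pj(p)\le4\Ps(p^*)\qquad\text{for all }p,p^*\in I\text{ with }|p-p^*|\le\epsilon .
\]
This holds for every $w$-sparse CSS code, both under depolarizing noise with perfect measurements and in every memory experiment. Hence $\pj>\ps$ for every such family with $0<\ps<1/2$.
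\end{thm}

\subsection{Sparse Fault Models}

Both settings are instances of the following one.

\begin{definition}\label{def:model}
A fault model has independent faults $e_i$ at finitely many locations $i$. The fault $e_i$ lies in an $\mathbb F_2$-space $V_i$ with $|V_i|\le2^w$. It is left at $0$ with probability $\theta_i$, and is otherwise drawn uniformly from $V_i$. The syndrome $\sigma$, the class $\Lambda$ and the extra bits $t_c$ are linear in $e=(e_i)$. We say that $c$ \emph{watches} $i$ if $t_c$ is nonzero on $V_i$. The model is \emph{$w$-sparse} if:
\begin{enumerate}
\item[(a)] each $c$ watches at most $w$ locations, and each location is watched by at most $w$ bits;
\item[(b)] if $c$ watches $i$, then some $v\in V_i$ has $t_c(v)=1$, $\sigma(v)=0$ and $\Lambda(v)=0$;
\item[(c)] each $i$ is assigned a watched location $i^*$ such that every fault at $i$ has the same $(\sigma,\Lambda,t)$ as some fault at $i^*$, and no location is assigned more than $w$ times.
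\end{enumerate}
\end{definition}

Fix $a>0$ and assume that all $\theta_i\in[a,1-a]$. Below, $C$ denotes constants depending only on $w$ and $a$.

For a set $\omega$ of extra bits, let $F_\omega$ be the value of $F$ for the observation $O=(\sigma,t_\omega)$. Define the posterior relative to the true class by $M_\omega(e)(\lambda)=m(O(e))(\Lambda(e)+\lambda)$. For a fault $v$ at one location, and for an extra bit $c$, put
\[
D_\omega(v)=\E\|M_\omega(e+v)-M_\omega(e)\|^2,\qquad G_c(\omega)=F_{\omega\cup c}-F_{\omega\setminus c}.
\]
The first quantity measures the cost of more noise, and the second the value of one more check.

\begin{lem}\label{lem:deriv}
$\displaystyle\theta_i\frac{\partial F_\omega}{\partial\theta_i}=\frac1{|V_i|}\sum_{v\in V_i}D_\omega(v)$.
\end{lem}

\begin{proof}
Let $\mu$ be the law of $(O,\Lambda)$ at $e$, and $\mu_v$ its law at $e+v$. Then $\theta_i\,\partial\mu/\partial\theta_i=\mu-|V_i|^{-1}\sum_v\mu_v$. The derivative of $F$ at $\mu$ in the direction of a law $\nu$ with posterior $m_\nu$ is
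\[
\sum_o\big(2\langle m(o),\nu(o,\cdot)\rangle-\|m(o)\|^2\nu(o)\big)=F(\nu)-\sum_o\nu(o)\|m_\nu(o)-m(o)\|^2 .
\]
For $\nu=\mu$ this is $F(\mu)$. For the translate $\nu=\mu_v$ it is $F(\mu)-D_\omega(v)$.
\end{proof}

\begin{lem}\label{lem:local}
Let $S$ be the set of locations watched by $c$, and suppose that no bit of $\omega$ watches a location of $S$. Then $D_\omega(v)\le C\,G_c(\omega)$ for every fault $v$ at a location of $S$.
\end{lem}

\begin{proof}
Let $\mu^\circ$ be the law of $(O,\Lambda)$ when $S$ is noiseless, and let $\kappa=\prod_{i\in S}\theta_i\ge a^w$. If some location of $S$ is randomized, then by (b) the bit $t_c$ is uniform given $(O,\Lambda)$. Otherwise $t_c=0$. So the joint laws of $(O,\Lambda)$ with $t_c=0$ and with $t_c=1$ are $\mu_\pm=(\mu\pm\kappa\mu^\circ)/2$. By \eqref{eq:refine} and $1/\mu_++1/\mu_-\ge4/\mu$,
\begin{equation}\label{eq:Gc}
G_c(\omega)\ge\kappa^2\sum_o\frac{\|\mu^\circ(o,\cdot)-\mu^\circ(o)m(o)\|^2}{\mu(o)} .
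\end{equation}

Fix the faults $e'$ outside $S$, and let $x$ range over the faults on $S$. Their law $K$ satisfies $K\ge k:=(a2^{-w})^w$. Put
\[
\pi(x)=\mu^\circ(O(e'+x)),\qquad u(x)=\mu^\circ\big(O(e'+x),\Lambda(e'+x)+\cdot\,\big),
\]
and rescale both so that $\sum\pi=1$. Then $b=K*\pi$ takes values in $[k,1]$, and $\psi=(K*u)/b$ equals $M_\omega(e'+x)$. With $d=u-\pi\psi$, inequality \eqref{eq:Gc} gives
\[
G_c(\omega)\ge\kappa^2\,\E_{e'}\sum_xK(x)\frac{\|d(x)\|^2}{b(x)^2}\ge\kappa^2k\,\E_{e'}\max_x\|d(x)\|^2 .
\]
On the other hand,
\[
\psi(x)=\sum_{x'}\frac{K(x+x')\pi(x')}{b(x)}\,\psi(x')+\frac{(K*d)(x)}{b(x)} .
\]
The coefficients in the sum add up to one and are at least $k\pi(x')$. So the diameter $\rho$ of the range of $\psi$ satisfies $\rho\le(1-k)\rho+2\max\|d\|/k$. Hence $\rho\le2\max\|d\|/k^2$. Since $D_\omega(v)\le\E_{e'}\rho^2$, the claim follows.
\end{proof}

\begin{lem}\label{lem:AG}
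There is an $\epsilon=\epsilon(w,a)>0$ such that, in every $w$-sparse fault model, $F$ for the observation $(\sigma,t)$ at $(\theta_i')$ is at least $F$ for $\sigma$ alone at $(\theta_i)$, whenever all parameters lie in $[a,1-a]$ and $\max_i|\theta_i-\theta'_i|\le\epsilon$.
\end{lem}

\begin{proof}
Put each extra bit in $\omega$ independently with probability $s\in[1/3,2/3]$, and let $\bar F=\E_\omega F_\omega$. Then $\partial\bar F/\partial s=\sum_c\E_\omega G_c(\omega)$.

Let $c$ watch $i$, and let $v\in V_i$. Let $N$ be the set of bits that share a watched location with $c$, so $c\in N$ and $|N|\le w^2$. Put $\omega^-=\omega\setminus N$ and $\Delta=F_{\omega\cup N}-F_{\omega^-}$. Lemma \ref{lem:local} gives $D_{\omega^-}(v)\le C\Delta$, and \eqref{eq:refine} gives $\E\|M_\omega-M_{\omega^-}\|^2\le\Delta$. The law of $e+v$ has density at most $2^w/a$ with respect to that of $e$. The triangle inequality now yields $D_\omega(v)\le C\Delta$.

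Adding the bits of $N$ one at a time writes $\Delta$ as a sum of terms $G_{c'}$, $c'\in N$, each with a prescribed pattern on $N$. Every pattern has probability at least $3^{-w^2}$. Therefore
\[
\E_\omega D_\omega(v)\le C\sum_{c'\in N}\E_\omega G_{c'}(\omega).
\]
By (c), this also bounds the faults at all locations assigned to $i$. By (a) and (c), each $c'$ is used for at most $w^4$ locations. Lemma \ref{lem:deriv} then gives
\[
\sum_i\Big|\frac{\partial\bar F}{\partial\theta_i}\Big|\le C\,\frac{\partial\bar F}{\partial s}.
\]
With $\epsilon=1/(3C)$, the function $\bar F$ is nondecreasing on the segment from $((\theta_i),1/3)$ to $((\theta_i'),2/3)$. Finally, $F_\omega$ increases with $\omega$, so $\bar F$ lies between its values with no extra bits and with all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We verify Definition \ref{def:model}, with a larger constant in place of $w$. The locations are the noisy operations, and $\theta_i$ is $1-4p/3$, $1-16p/15$ or $1-2p$. Locations whose faults have no effect are deleted. Since $t$ depends only on the $X$-parts of the faults and $(\sigma,\Lambda)$ only on the $Z$-parts, (b) holds. With perfect measurements (a) is immediate, and (c) holds with $i^*=i$.

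In a memory experiment, a fault spreads to boundedly many qubits within its round and leaves a data error that is constant afterwards. It can only flip nearby detectors of that round and the next, which gives (a). An $X$ fault on a data qubit stays there and spreads to no other data qubit. It flips all later outcomes of some check, and hence a detector. So every CNOT and every idle step of a data qubit is watched. A fault on an ancilla equals a two-qubit fault just after its preceding CNOT in that round, or after its first CNOT if none precedes it. This gives (c).

Lemma \ref{lem:AG} and \eqref{eq:FP} show that $\Lambda$ can be found at rate $p$ with error at most $2\Ps(p^*)$. Exchanging $X$ and $Z$ gives the same bound for $\Lambda'$.
\end{proof}

\section{An Explicit Gain}
\label{sec:tri}

Step 1 becomes simple on the triangular toric code studied in \cite{DT}. Its qubits are the edges of the triangular lattice on $\mathbb Z_L^2$, $L\ge3$, with $X$-type checks at vertices and $Z$-type checks on triangles. The upward triangles partition the edges. To decode $Z$, give the three edges of each upward triangle the rate
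\begin{equation}\label{eq:triweights}
q_e=\frac12\Big(1-\frac{\theta}{\sqrt{1\mp\theta+\theta^2}}\Big),
\end{equation}
with the upper sign if its check is silent and the lower sign if it fires. Then run Step 2. To decode $X$, run Step 2 on the dual graph with all rates equal to $q$.

\begin{thm}[Triangular toric code]\label{thm:tri}
Let $0<p\le0.4$ and
\[
g=\frac{\theta^3(1+\theta)}{2(2+\theta^2)(1+3\theta^2)} .
\]
For every $p^*\in[(1-g)p,\,p]$, this decoder fails at rate $p$ with probability at most $4\Ps(p^*)$. Its threshold is at least $1.04\,\ps$.
\end{thm}

The proof is in Appendix \ref{app:tri}. For illustration, the numerical estimate $0.0675$ for the Nishimori point of the honeycomb lattice \cite{dQ} corresponds to $\ps\approx10.1\%$. With that value the theorem gives a threshold of at least $10.8\%$. Simulations of correlated matching on this code reach about $13.3\%$ \cite{DT}, so the guarantee is well short of the observed gain.

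\section{Conclusion}

Separate decoding strictly lowers the threshold of every sparse CSS family with a nontrivial threshold, and on the square and triangular toric codes part of the loss is recovered in polynomial time. The constants in Theorems \ref{thm:main} and \ref{thm:general} are extremely small, and the table in Algorithm \ref{alg} is far too large for practical use. Our proofs also rely on optimal inference in the second step. It remains open to prove a threshold gain for correlated minimum-weight matching, and to approach the numerical value of $18.9\%$ rigorously.

\appendix

\section{Proof of Lemma \ref{lem:span}}
\label{app:span}

Let $\mathcal V$ be the span of the $J_T$. For an even subgraph $\Phi\subseteq B$ put
\[
g_\Phi(x)=\sum_{z\subseteq\Phi:\ \partial z=x}y^{|z|},\qquad x\in\G_0 .
\]
All degrees in $B$ are even, so $U=B\setminus\Phi$ is even. It is thus a sum of faces of $B$, and $U\cdot X$ is a function of $T$. By \eqref{eq:basic},
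\[
\sum_T(-1)^{U\cdot X}J_T=\theta^{|U|}(1-q)^{|\Phi|}g_\Phi .
\]
Hence $g_\Phi\in\mathcal V$. We now choose enough subgraphs $\Phi$. We describe the bottom side of the square; the others are obtained by rotation about $(12,12)$.

\emph{Paths.} The bottom terminals are $v_k=(2k-1,0)$ for $1\le k\le12$, and the ports are $s_k=(2k,1)$ for $1\le k\le11$. Let $\Omega=\{2,\dots,11\}$ and $b_k=(2k-1,2)$ for $k\in\Omega$. For $A\subseteq\Omega$, let $P_A$ be the path from $v_1$ through $s_1,\dots,s_{11}$ to $v_{12}$ that passes from $s_{k-1}$ to $s_k$ via $v_k$ if $k\in A$, and via $b_k$ otherwise.

For $A\ne\Omega$, define a second path $P'_A$ by lengthening one arc of $P_A$ by two edges.
\begin{itemize}
\item If $A\neq\emptyset$, choose $k,k+1\in\Omega$ with exactly one of them in $A$. The face centered at $(2k,2)$ has exactly one edge on $P_A$. Replace that edge by the other three.
\item If $A=\emptyset$, replace $b_2,s_2,b_3$ by $b_2,(4,3),(5,4),(6,3),b_3$.
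\end{itemize}
In both cases the first coordinates of the old and new arcs lie in an interval of length at most $3$.

\emph{Arms.} Choose $j\in\{4,8\}$ so that $[2j-2,2j+2]$ misses that interval; for $A=\Omega$ take $j=4$.
\begin{itemize}
\item If some $k\in\{j,j+1\}$ is not in $A$, the \emph{arm} is the sum of the faces centered at $(2k-1,3)$ and $(2k-1,5)$. Its \emph{contact} is $b_k$.
\item Otherwise the arm is the sum of the faces centered at $(2j,2)$, $(2j-1,3)$ and $(2j-1,5)$. Its contact is $s_j$.
\end{itemize}
The arm is connected and even. It meets $P_A$ and $P'_A$ only at its contact, which is not on the altered arc.

The \emph{core} is the sum of the faces centered at the points of $[7,17]^2$ with both coordinates odd. It is connected and even, it avoids all the paths, and it meets each arm in one vertex. Outside the core, every vertex $(i,l)$ used for the bottom side satisfies $l<\min(i,24-i)$. So the four sides use disjoint vertices outside the core.

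\emph{Products.} For one of these paths $P$ and for $\chi\in\{0,1\}$, let $k^\chi_P(x)$ be the sum of $y^{|z|}$ over $z\subseteq P$ with $\partial z=x+\chi\cdot(\text{contact})$. Here $x$ is a set of terminals of that side. Choose a path $P_r$ for each side $r$, and a set $J$ of sides. Let $\Phi$ consist of the four paths, the four corner edges, the core, and the arms of the sides in $J$. Then $\Phi$ is even. With $\Gamma$ as in Lemma \ref{lem:gain},
\[
g_\Phi=\sum_{J'\subseteq J,\ |J'|\text{ even}}c_J(J')\ \Gamma*\bigotimes_rk_{P_r}^{\mathbf 1\{r\in J'\}} .
\]
The coefficient $c_J(J')$ is the sum of $y^{|z|}$ over subsets $z$ of the core and arms whose boundary is the set of contacts of $J'$. It is positive by connectivity. Induction on even $|J|$ shows that
\begin{equation}\label{eq:products}
\Gamma*\bigotimes_rk^{\chi_r}_{P_r}\in\mathcal V\qquad\text{whenever }\textstyle\sum_r\chi_r\text{ is even}.
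\end{equation}

\emph{One side.} Call $\{k\in\Omega:v_k\in x\}$ the inner part of $x$. The functions $k^\chi_{P_A}$ and $k^\chi_{P'_A}$ are supported on the $x$ of parity $\chi$ whose inner part is contained in $A$. Exactly two such $x$ have inner part $A$, and they differ by $v_1+v_{12}$. Each comes from a unique $z$, and these two sets $z$ are complementary in the path. Exactly one contains the altered arc. So passing from $P_A$ to $P'_A$ multiplies exactly one of the two values by $y^2\ne1$. By induction on $A$, the functions $k^\chi_P$ span every $\delta_x$ of parity $\chi$ whose inner part is not $\Omega$.

For a set $\xi$ of ports on this side, of parity $\chi$, let $a_\xi(x)$ be the sum of $y^{|z|}$ over $z\subseteq P_\Omega$ with $\partial z=x+\xi$. Suppose $x$ has parity $\chi$ and inner part $\Omega$. The unique such $z$ has exactly one edge at each terminal in $x$ and none at the others, so $a_\xi(x)=y^{|x|}=k^\chi_{P_\Omega}(x)$. Therefore $a_\xi-k^\chi_{P_\Omega}$, and hence $a_\xi$, lies in the span of the $k^\chi_P$.

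Finally, $f_\xi=\Gamma*\bigotimes_ra_{\xi_r}$, where $\xi_r$ is the part of $\xi$ on side $r$. By \eqref{eq:products}, $f_\xi\in\mathcal V$. We divided only by $\theta$, $1-q$ and polynomials in $y$ with no zero in $(0,1)$, so the coefficients are continuous in $p$. \qed

\section{Proof of Theorem \ref{thm:tri}}
\label{app:tri}

We apply Lemma \ref{lem:block} with the upward triangles as blocks, and with $\G\cong\mathbb F_2^2$ the even sets of corners. For a parameter $\beta$, define kernels of total mass $(1\pm\theta^3)/2$ by
\[
K^\beta_\pm=\tfrac12(\theta^2\pm\beta)\,\delta_0+\tfrac18\big(1\pm\theta^3-\theta^2\mp\beta\big).
\]

\emph{The $Z$ errors.} The boundary of $Z$ on a triangle has law $\theta^2\delta_0+(1-\theta^2)/4$. By \eqref{eq:basic}, its joint law with the check of the triangle is $K_\pm^{\theta^3}$. After normalization, this is the law of the boundary of three independent flips with the rates \eqref{eq:triweights}. So Step 2 is optimal given $\sigma$ and the upward checks.

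\emph{The $X$ errors.} Add the known vector $(1,1,1)$ to $X$ on each upward triangle whose check fires. The result $x'$ has even weight on every upward triangle. If $t_0$ is the check, then $\E(-1)^{t_0}=\theta^3$, $\E(-1)^{x'_j}=\theta^2$ and $\E(-1)^{t_0+x'_j}=\theta$. So $(x',t_0)$ has law $K_\pm^\theta$.

Label the downward triangle $\{v+e_1,v+e_2,v+e_1+e_2\}$ by $-v$. The three neighbors of the upward triangle $\{v,v+e_1,v+e_2\}$ then have the labels $\{-v,-v+e_1,-v+e_2\}$, which again form an upward triangle. Replacing each dual path of length two by the corresponding edge preserves boundaries and homology. This star--triangle substitution identifies the $X$ problem with the $Z$ problem, with $\beta=\theta$ in place of $\theta^3$.

\emph{The comparison.} Put $\zeta=4\pi-1$, so that $\zeta\ge-1$ and $\sum\zeta=0$. When $\sum u=0$,
\[
Q(K^\beta_+)+Q(K^\beta_-)=4\sum_\gamma u^2\phi_\beta(\zeta),\qquad
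\phi_\beta(\zeta)=\sum_\pm\frac{(\theta^2\pm\beta)^2}{2\big(1\pm\theta^3+\zeta(\theta^2\pm\beta)\big)} .
\]
On $[\theta^5,\theta]$ the function $\phi_\beta$ is convex in $\beta$. By Cauchy--Schwarz it is smallest at $\beta=\theta^5$. Thus $\phi_\theta\ge\phi_{\theta^3}$, and it suffices to treat $\beta=\theta^3$.

Let $r=\theta^{-2}$ and $r_*=(1-4p^*/3)^{-2}$, so that $1<r_*\le r<6$. Direct calculation gives
\[
\frac1{\phi_{\theta^3}(\zeta)}=r^2+\zeta r-\frac{r(r-1)}{r+\zeta+2},\qquad
Q(K^*)=4\sum_\gamma\frac{u^2}{r_*(r_*+\zeta)},
\]
where $K^*$ is the boundary law at rate $p^*$. The function $N(\zeta)=r_*(r_*+\zeta)-1/\phi_{\theta^3}(\zeta)$ is convex and has a negative derivative. Also $N(1)\ge0$, because
\[
(r^2+r)-(r_*^2+r_*)\le(2r+1)\cdot\tfrac83\theta^{-3}\cdot gp=\frac{r(r-1)}{r+3}.
\]
So $N(\zeta)\ge c(1-\zeta)$ with $c=-N'(1)>0$. Since $1/A-1/A_*\ge(A_*-A)/A_*^2$ for positive $A$ and $A_*$, inequality \eqref{eq:crit} follows from
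\begin{equation}\label{eq:last}
\sum_{j=1}^4u_j^2\,\frac{1-\zeta_j}{(r_*+\zeta_j)^2}\ge0 .
\end{equation}

This is clear unless some $\zeta_j$, say $\zeta_1$, exceeds $1$. The others then lie in $[-1,2-\zeta_1]$. The function $(r_*+\zeta)^2/(1-\zeta)$ is convex for $\zeta<1$, so its sum over $j\ne1$ is largest at $(2-\zeta_1,-1,-1)$:
\[
\sum_{j\ne1}\frac{(r_*+\zeta_j)^2}{1-\zeta_j}\le\frac{(r_*+2-\zeta_1)^2}{\zeta_1-1}+(r_*-1)^2\le\frac{(r_*+\zeta_1)^2}{\zeta_1-1}.
\]
The last step uses $(r_*-1)^2\le4(r_*+1)$. Cauchy--Schwarz applied to $u_1=-\sum_{j\ne1}u_j$ now gives \eqref{eq:last}.

By Lemma \ref{lem:block} and \eqref{eq:FP}, each half fails with probability at most $2\Ps(p^*)$. The function $g$ decreases in $p$ and exceeds $0.041$ at $p=0.26$. Hence $p=1.04\,p^*$ is allowed for every $p^*\le1/4$, which proves the threshold claim. \qed

\section{Bounded Check Weight Is Needed}
\label{app:shor}

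Consider the Shor code with $2^b$ groups of $b$ qubits, where $b$ is even. It has checks $XX$ on neighboring qubits in a group, and $Z$-type checks on all qubits of two consecutive groups. Let $q_0=(2-\sqrt3)/4$, so that $4q_0(1-q_0)=1/4$.

For $q<q_0$, separate decoding succeeds. Majority votes within groups correct $Z$, except with probability at most $2^b(4q(1-q))^{b/2}\to0$. A majority vote over the group parities corrects $X$, except with probability at most $\exp(-2^b(1-2q)^{2b}/2)\to0$.

For $q_0<q\le1/2$, a group has exactly $b/2$ $Z$ errors with probability at least $(4q(1-q))^{b/2}/(b+1)$. So with high probability some group does. Given $Z$, the parity of $X$ on such a group is uniform. Complementing $Z$ on the first such group is therefore an involution that preserves the joint law of $Z$ and the group parities of $X$. It leaves both syndromes unchanged and changes $\Lambda$. Every decoder thus fails with probability at least $1/2-o(1)$, and $\pj=\ps=3q_0/2$.

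\begin{thebibliography}{99}
\bibitem{AG} M. Aizenman and G. Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models, \emph{J. Stat. Phys.} 63 (1991), 817--835.
\bibitem{Bombin} H. Bombin, R. S. Andrist, M. Ohzeki, H. G. Katzgraber and M. A. Martin-Delgado, Strong resilience of topological codes to depolarization, \emph{Phys. Rev. X} 2 (2012), 021004.
\bibitem{BSV} S. Bravyi, M. Suchara and A. Vargo, Efficient algorithms for maximum likelihood decoding in the surface code, \emph{Phys. Rev. A} 90 (2014), 032326.
\bibitem{Bruss} D. Bru\ss\ \emph{et al.}, Optimal universal and state-dependent quantum cloning, \emph{Phys. Rev. A} 57 (1998), 2368.
\bibitem{DT} N. Delfosse and J.-P. Tillich, A decoding algorithm for CSS codes using the X/Z correlations, arXiv:1401.6975.
\bibitem{DKLP} E. Dennis, A. Kitaev, A. Landahl and J. Preskill, Topological quantum memory, \emph{J. Math. Phys.} 43 (2002), 4452--4505.
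\bibitem{dQ} S. L. A. de Queiroz, Multicritical point of Ising spin glasses on triangular and honeycomb lattices, \emph{Phys. Rev. B} 73 (2006), 064410.
\bibitem{DP} G. Duclos-Cianci and D. Poulin, Fast decoders for topological quantum codes, \emph{Phys. Rev. Lett.} 104 (2010), 050504.
\bibitem{Fowler} A. G. Fowler, Optimal complexity correction of correlated errors in the surface code, arXiv:1310.0863.
\bibitem{GLV} A. Galluccio, M. Loebl and J. Vondr\'ak, New algorithm for the Ising problem: partition function for finite lattice graphs, \emph{Phys. Rev. Lett.} 84 (2000), 5924.
\bibitem{Higgott} O. Higgott, T. C. Bohdanowicz, A. Kubica, S. T. Flammia and E. T. Campbell, Improved decoding of circuit noise and fragile boundaries of tailored surface codes, \emph{Phys. Rev. X} 13 (2023), 031007.
\bibitem{HPP} A. Honecker, M. Picco and P. Pujol, Universality class of the Nishimori point in the 2D $\pm J$ random-bond Ising model, \emph{Phys. Rev. Lett.} 87 (2001), 047201.
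\bibitem{KM} J. K\"orner and K. Marton, Comparison of two noisy channels, in \emph{Topics in Information Theory}, North-Holland, 1977, 411--423.
\bibitem{MP} A. Makur and Y. Polyanskiy, Comparison of channels: criteria for domination by a symmetric channel, arXiv:1609.06877.
\bibitem{RP} H. Roozbehani and Y. Polyanskiy, Low density majority codes and the problem of graceful degradation, arXiv:1911.12263.
\bibitem{TBP} Z. Tobias, N. P. Breuckmann and B. Placke, Optimal decoding with the worm, arXiv:2603.05428.
\bibitem{TP} Z. Tobias and B. Placke, Information-optimal correlated decoding of quantum LDPC codes, arXiv:2612.29412.
\end{thebibliography}

\end{document}
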